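\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\hol}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sI}{\mathcal I}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sing}{\operatorname{Sing}}

\title[Boundedness in codimension two]{Boundedness in codimension two for varieties with rational singularities}
\author{Claude}
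\date{Autonomous unpublished manuscript}
\keywords{Codimension two, rational singularities, varieties of general type, double point formula, Chern classes, degeneracy loci}
\subjclass[2020]{14M07, 14B05, 14J17, 14N15, 14C17}

\begin{document}

\begin{abstract}
We prove that a subvariety of $\PP^{n+2}$ of dimension $n\ge 2$, which has rational singularities and is not of general type, has degree less than $(n+2)^{17}$. This extends the boundedness theorems of Ellingsrud--Peskine, Braun--Ottaviani--Schneider--Schreyer and Schneider in codimension two from smooth varieties to arbitrary rational singularities.

For surfaces in $\PP^4$ we obtain boundedness for all normal singularities of bounded geometric genus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over the complex numbers. For a hypersurface $X\subset\PP^{n+1}$ of degree $d$, the formula $\omega_X=\hol_X(d-n-2)$ shows that $X$ is of general type as soon as $d>n+2$, provided that the singularities impose no adjunction conditions. The proviso means that $X$ has {\bf rational singularities}: $X$ is normal and Cohen--Macaulay, and $f_*\omega_Y=\omega_X$ for a resolution $f:Y\to X$. Here and below, $X$ is said to be {\bf of general type} if $Y$ is.

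In codimension two there is no such formula, and $\PP^3$ contains smooth rational curves of every degree. From dimension two on, however, the degree is tied to the other invariants. For a smooth surface $X\subset\PP^4$ of degree $d$ and sectional genus $g$, the double point formula gives
$$ {\rm (I)}\qquad 12\chi(\hol_X)+18(g-1)\ \ge\ d(d-7), $$
the difference of the two sides being twice the class of $X$. Moreover, if $s$ is the least degree of a hypersurface containing $X$, Ellingsrud and Peskine showed that
$$ {\rm (II)}\qquad s(2g-2+4d)\ \ge\ d^2+(2s-1)d. $$

Hartshorne and Lichtenbaum had conjectured that smooth rational surfaces in $\PP^4$ have bounded degree. Inequality (II) is a main step in the proof of this conjecture, which is contained in the following theorem.

\begin{theorem}[\cite{EP89} for $n=2$, \cite{BOSS93} for $n=3$, \cite{Sch92} for $n\ge4$]\label{smooth}
For each $n\ge2$, the smooth $n$-dimensional subvarieties of $\PP^{n+2}$ which are not of general type have bounded degree.
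\end{theorem}

Smoothness becomes a very strong restriction as $n$ grows: for $n\ge4$ all known smooth subvarieties of codimension two are complete intersections. Rational singularities are instead what the usual construction produces in every dimension. If $\sF,\sG$ are vector bundles of ranks $r,r+1$, and $\sF^\vee\otimes\sG$ is globally generated, the degeneracy locus of a general map $\sF\to\sG$ has rational singularities. For $n\ge4$ it has as a rule points of corank two, where it is not even $\mathbb Q$-Gorenstein.

One is therefore led to ask whether Theorem \ref{smooth} holds under the hypothesis which suffices for hypersurfaces. To our knowledge this was not known even for surfaces. Our main result gives a positive answer, with a bound which is polynomial in the dimension.

\begin{theorem}\label{main}
Let $X\subset\PP^{n+2}$ be a subvariety of dimension $n\ge2$ and degree $d$ with rational singularities. Let $Y\to X$ be a resolution, and let $H$ be the pull back of the hyperplane class. If $t\ge0$ is an integer and
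$$ d\ \ge\ (n+1)^2\,\big(n(n+2)(n+3+t)\big)^5, $$
then $K_Y-tH$ is big.
\end{theorem}

\begin{corollary}\label{bounded}
For $n\ge2$, the $n$-dimensional subvarieties of $\PP^{n+2}$ which have rational singularities and are not of general type have degree less than $(n+2)^{17}$. Hence they form finitely many families.
\end{corollary}

The singularities need not be isolated, and $K_X$ need not be $\mathbb Q$-Cartier. The result applies in particular whenever $(X,\Delta)$ is Kawamata log terminal for some boundary $\Delta$.

Normality alone does not suffice, as cones over smooth complete intersections show. For surfaces we prove that every such unbounded sequence must have singular points of unbounded {\bf geometric genus} $p_g(X,x):=\dim (R^1f_*\hol_Y)_x$.

\begin{theorem}\label{surfaces}
Let $X\subset\PP^4$ be a normal surface of degree $d$.
\begin{enumerate}
\item If $t\ge1$ is an integer and $d\ge25\,(42t)^5$, then $H^0(\omega_X(-t))\ne0$.
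\item If $X$ is not of general type, and $p\ge0$ is an integer with $p_g(X,x)\le p$ for all $x\in X$, then $d<25\,\big(42(11p+1)\big)^5$.
\end{enumerate}
\end{theorem}

No assumption is made on the number of singular points. The case $p=1$ includes all log canonical surfaces.

The proofs of Theorem \ref{smooth} use the positivity of the normal bundle and, for $n\ge4$, the Barth--Larsen theorem. Neither is available for us. We use instead the Chern classes of the ideal sheaf $\sI_X$. In Section 2 we express them as polynomials with nonnegative coefficients in the numbers $\chi(\omega_{X_i}(1))$, where the $X_i$ are the linear sections of $X$. For rational singularities these numbers are nonnegative, and the Chern classes are the degrees of a nef divisor on the blow up of $\omega_X$. This shows, in Section 5, that $X$ is of general type unless it lies on a hypersurface of small degree.

That case is treated in Sections 3 and 4, for arbitrary normal singularities. In Section 3 we prove that (I) and (II) hold for every normal surface in $\PP^4$. In Section 4 we deduce from (II) the existence of sections of negative twists of $\omega_X$, in any dimension. Theorem \ref{surfaces} is proved in Section 6.

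The division into these two cases, by means of the theorems of Halphen and Roth, goes back to \cite{EP89}. Our proof of (II) extends the one given for smooth varieties by Ellia, Franco and Gruson \cite{EFG08}. They also obtain canonical forms from the dual of the ideal of $X$ in a hypersurface, and control that ideal through its linear sections. The modification used in Section 5 is known in singularity theory as the Tjurina transform, see \cite{Tj68}, \cite{FZ15}.

Earlier extensions of Theorem \ref{smooth} change the ambient variety. See \cite{BCD04} and its references for smooth subvarieties, and \cite{RS09} for quasismooth surfaces in weighted projective spaces. Our constants are far from optimal; for smooth surfaces one knows $d\le52$, see \cite{DS00}. We do not address the conjecture that Theorem \ref{smooth} holds in every codimension $\le n$, for which we refer to \cite{AT14}.

\section{The classical formulae in codimension two}

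Varieties are reduced and irreducible. Throughout, $N:=n+2$, and $X\subset\PP:=\PP^N$ is a normal variety of dimension $n\ge2$ and degree $d$. We write $H$ for the hyperplane class and for all its pull backs, and $\PP(\sE)$ for the bundle of lines in a vector bundle $\sE$.

Let $X_i$ be a general linear section of $X$ of dimension $i$. Then $X_2$ is a normal surface, and $C:=X_1\subset\PP^3$ is a smooth curve, of genus $g$. We set
$$ \kappa:=2g-2+4d. $$

Suppose that $X$ is (locally) Cohen--Macaulay, as is automatic for $n=2$. Then there is an exact sequence
\begin{equation}\label{res}
0\to\sF\xrightarrow{\ \Phi\ }\sG\to\sI_X\to0,
\end{equation}
with $\sF,\sG$ locally free of ranks $r,r+1$. The cokernel of the transpose $\Phi^t$ is $\omega_X(N+1)$. We define integers $c_k$ by
$$ c(\sI_X)=c(\sG)\,c(\sF)^{-1}=\sum_{k=0}^N c_kH^k. $$

Let $\sA\subset\pi_1^*\sF$ and $\sB\subset\pi_2^*\sG^\vee$ be the tautological line bundles of $\pi_1:\PP(\sF)\to\PP$ and $\pi_2:\PP(\sG^\vee)\to\PP$. Put $a:=c_1(\sA^\vee)$ and $b:=c_1(\sB^\vee)$. Since $\pi_{1*}\sum a^i=c(\sF)^{-1}$ and $\pi_{2*}\sum b^j=c(\sG^\vee)^{-1}$, we have
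\begin{equation}\label{push}
\begin{aligned}
\pi_{1*}\big(a^i\,c_{r+1}(\sG\otimes\sA^\vee)\big)&=c_{i+2}H^{i+2},\\
\pi_{2*}\big(b^j\,c_r(\sF^\vee\otimes\sB^\vee)\big)&=c_j(\sF^\vee-\sG^\vee).
\end{aligned}
\end{equation}

\begin{prop}\label{newton}
Let $X$ be Cohen--Macaulay. Put $h_i:=\chi(\omega_{X_i}(1))$, and define $q_2,\dots,q_N$ by
$$ \sum_{j=2}^N q_j\frac{H^j}{j!}=\sum_{i=0}^n h_i\,(e^H-1)^{i+2}\pmod{H^{N+1}}. $$
Then
\begin{equation}\label{rec}
k\,c_k=\sum_{j=2}^k q_j\,c_{k-j}\qquad(1\le k\le N).
\end{equation}
In particular $c_0=1$, $c_1=0$, $c_2=d$, $c_3=\kappa$. If $n=2$, then
\begin{equation}\label{dp}
2c_4=d^2+25d+30(g-1)+12\chi(\hol_X).
\end{equation}
\end{prop}

\begin{proof}
The adjunction sequences
\begin{equation}\label{adj}
0\to\omega_{X_i}(t)\to\omega_{X_i}(t+1)\to\omega_{X_{i-1}}(t)\to0
\end{equation}
show that the $k$-th difference of the polynomial $\chi(\omega_X(t))$ has value $h_{n-k}$ at $t=1$. Hence
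$$ \chi(\omega_X(t))=\sum_{k=0}^n h_{n-k}\binom{t-1}{k}=\sum_{k=0}^n h_{n-k}\,\chi(\omega_{\PP^k}(t)). $$
A class in the K-group of $\PP$ is determined by its Hilbert polynomial, and $\ch(\omega_{\PP^k}(N+1))=(e^H-1)^{N-k}$. Therefore $\ch(\omega_X(N+1))=\sum q_jH^j/j!$.

By \eqref{res}, the class of $\omega_X(N+1)$ is dual to that of $\hol_X$. So $\ch_1(\sI_X)=0$, and $j!\,\ch_j(\sI_X)=(-1)^{j-1}q_jH^j$ for $j\ge2$. This means that
$$ c(\sI_X)=\exp\Big(\sum_{j\ge2}q_jH^j/j\Big), $$
and differentiating we obtain \eqref{rec}.

Finally, $h_0=d$, $h_1=g-1+d$, and
$$ q_2=2d,\qquad q_3=6d+6h_1,\qquad q_4=14d+36h_1+24h_2. $$
For $n=2$ we have $h_2=\chi(\hol_X)+g-1$. Substitution in \eqref{rec} gives the remaining assertions.
\end{proof}

For a smooth surface $c_4=(K_X+5H)^2$, and \eqref{dp} is the classical double point formula.

The next statement combines two classical theorems. It does not require $X$ to be Cohen--Macaulay.

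\begin{prop}[Halphen, Roth]\label{halphen}
Let $\tau$ be a positive integer with $2d^2\le\tau\kappa$ and $d>\tau^2$. Then $X$ lies on a hypersurface of degree $<\tau$.
\end{prop}

\begin{proof}
Halphen's bound, proved in \cite{GP78}, says that a smooth irreducible space curve of degree $d>\tau(\tau-1)$ which lies on no surface of degree $<\tau$ has $2g-2\le d^2/\tau+(\tau-4)d$. For $C$ this would give $\tau\kappa\le d^2+\tau^2d<2d^2$. Hence $C$ lies on a surface of degree $<\tau$.

It remains to apply, successively to $X_2,\dots,X_n$, the following lemma of Roth \cite{Ro37}. If $\sigma$ is the least degree of a hypersurface of a general hyperplane $\Pi$ containing $X\cap\Pi$, and $d>\sigma^2$, then $X$ lies on a hypersurface of degree $\sigma$.

We recall the proof. The hypersurface $V_\Pi\subset\Pi$ is integral, and is unique by B\'ezout's theorem. For general $\Pi,\Pi'$, both $V_\Pi\cap\Pi'$ and $V_{\Pi'}\cap\Pi$ are integral of degree $\sigma$ and contain $X\cap\Pi\cap\Pi'$, so they coincide. Let $V\supset X$ be the integral hypersurface swept out by the $V_\Pi$, as $\Pi$ moves in a general pencil. For general $\Pi'$, the integral scheme $V\cap\Pi'$ contains $V_{\Pi'}\cap\Pi$ for almost all $\Pi$ in the pencil. Hence $V\cap\Pi'=V_{\Pi'}$, and $\deg V=\sigma$.
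\end{proof}

\section{Extension of the two inequalities to normal surfaces}

In this section $n=2$.

\begin{theorem}\label{ineq}
Let $X\subset\PP^4$ be a normal surface. Then
$$ {\rm (I)}\qquad 12\chi(\hol_X)+18(g-1)\ge d(d-7). $$
If $F$ is a form of degree $s$ vanishing on $X$, and $dF$ does not vanish identically on $X$, then
$$ {\rm (II)}\qquad s\kappa\ge d^2+(2s-1)d. $$
\end{theorem}

We construct a substitute for the projectivized normal bundle. Let
$$ W:=\PP(\sF)\times_\PP\PP(\sG^\vee), $$
a smooth variety of dimension $2r+3$. We write its points as $(x,v,w)$, with $v\in\sF(x)$ and $w\in\sG(x)^\vee$, and we denote by $W_x\cong\PP^{r-1}\times\PP^r$ its fibre over $x$.

Put $\sL:=\sA^\vee\otimes\sB^\vee$. The difference of the maps induced by the projections $\sG\to\sB^\vee$ and $\sF^\vee\to\sA^\vee$ defines a vector bundle $\sE$ of rank $2r$:
\begin{equation}\label{E}
0\to\sE\to(\sG\otimes\sA^\vee)\oplus(\sF^\vee\otimes\sB^\vee)\to\sL\to0.
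\end{equation}
The pair $(\Phi v,\Phi^tw)$ is a section of $\sE$. Its zero scheme $\Lambda\subset W$ lies over $X$.

Near a smooth point of $X$, with local equations $f_1,f_2$, the matrix $\Phi$ is equivalent to the direct sum of the column $(-f_2,f_1)^t$ and an identity matrix. Hence over the smooth locus $X^\circ$ the scheme $\Lambda$ is the $\PP^1$-bundle $\PP(N_{X^\circ})$, smooth of the expected dimension $3$. Let $\Lambda_0$ be the closure of this bundle.

\begin{lemma}\label{eff}
In the Chow group of $W$ we have $c_{2r}(\sE)=[\Lambda_0]+R$, where $R$ is an effective cycle supported on the fibres $W_x$, $x\in\Sing X$.
\end{lemma}

\begin{proof}
The class $c_{2r}(\sE)$ is the intersection of the zero section with the normal cone $C_\Lambda W\subset\sE|_\Lambda$, which has pure dimension $2r+3$ (\cite[14.1]{Fu98}). One component of this cone is $\sE|_{\Lambda_0}$. It has multiplicity one and contributes $[\Lambda_0]$. Since $\Sing X$ is finite, every other component is contained in $\sE|_{W_x}$ for some $x\in\Sing X$.

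The bundle $\sE|_{W_x}$ is globally generated. Indeed, every linear map $\Psi:\sF(x)\to\sG(x)$ gives a section $(\Psi v,\Psi^tw)$. These sections span each fibre, because a column and a row of a matrix can be prescribed arbitrarily, provided they agree in their common entry.

The intersection of a subvariety of a globally generated vector bundle with the zero section is represented by an effective cycle (\cite[Theorem 12.1(a)]{Fu98}). The lemma follows.
\end{proof}

\begin{lemma}\label{nef}
The class $\eta:=a+b-H$ is nef on $\Lambda_0$. For $F$ as in Theorem \ref{ineq}, the class $b+sH$ is represented on $\Lambda_0$ by an effective Cartier divisor.
\end{lemma}

\begin{proof}
For a local vector field $\partial$ on $\PP$, consider $\langle w,(\partial\Phi)v\rangle$. On $\Lambda$ this does not depend on the local trivializations of $\sF$ and $\sG$, because $\Phi v=0$ and $\Phi^tw=0$. We obtain a homomorphism $T_\PP\otimes\hol_\Lambda\to\sL|_\Lambda$.

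Over $X^\circ$ it is given by $w_2\,\partial f_1-w_1\,\partial f_2$, so it is surjective there. As $T_\PP(-1)$ is globally generated, $\sL(-1)|_{\Lambda_0}$ has no base points over $X^\circ$. It is ample on every $W_x$. Hence $\eta=c_1(\sL(-1))$ has nonnegative degree on every curve in $\Lambda_0$.

On $\Lambda$ the projection $\sG\to\sB^\vee$ factors through $\operatorname{coker}\Phi=\sI_X\otimes\hol_\Lambda$. So $F$ gives a section of $\sB^\vee(s)|_\Lambda$. Over $X^\circ$ this is the evaluation of $dF$ on normal vectors, which is not identically zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
For a class $\alpha$ of codimension $3$ on $W$, write $\langle\alpha\rangle:=\int_W\alpha\,c_{2r}(\sE)$. Both $\eta$ and $b+sH$ are nef on each $W_x$. By Lemmas \ref{eff} and \ref{nef},
$$ \langle\eta^3\rangle\ge0,\qquad\langle\eta^2(b+sH)\rangle\ge0. $$

We compute these two numbers. Put $\ell:=a+b$. By \eqref{E},
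$$ \ell\,c_{2r}(\sE)=c_{r+1}(\sG\otimes\sA^\vee)\,c_r(\sF^\vee\otimes\sB^\vee). $$
Since $c(\sF^\vee-\sG^\vee)=1-dH^2+\cdots$, formulae \eqref{push} give, for $i+j\le2$,
$$ \langle\ell\,a^ib^jH^{2-i-j}\rangle=c_{i+2}\,e_j,\qquad\text{where }(e_0,e_1,e_2)=(1,0,-d). $$
Therefore
\begin{gather*}
\langle\ell^3\rangle=c_4-d^2,\qquad\langle\ell^2H\rangle=\kappa,\qquad\langle\ell H^2\rangle=d,\\
\langle\ell^2b\rangle=-d^2,\qquad\langle\ell bH\rangle=0.
\end{gather*}
Moreover $\langle H^3\rangle=0$ and $\langle bH^2\rangle=d$, since a general plane meets $X$ in $d$ smooth points, and the fibre of $\Lambda_0$ over each of them is a line. As $\eta=\ell-H$, we find, using \eqref{dp},
\begin{align*}
2\langle\eta^3\rangle&=2(c_4-d^2-3\kappa+3d)=12\chi(\hol_X)+18(g-1)-d(d-7),\\
\langle\eta^2(b+sH)\rangle&=-d^2+d+s(\kappa-2d).
\end{align*}
This proves (I) and (II).
\end{proof}

\section{Varieties on a hypersurface of small degree}

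In this section $X\subset\PP^{n+2}$ is an arbitrary normal variety of dimension $n\ge2$.

\begin{theorem}\label{special}
Let $s$ be the least degree of a hypersurface containing $X$. Then $H^0(\omega_X(-j))\ne0$ for every integer $j$ with
$$ 0\le j\le\frac ds-n\,s\sqrt{sd}-(n+2)(s+1). $$
\end{theorem}

Let $V=\{F=0\}$ be a hypersurface of degree $s$ containing $X$. By the minimality of $s$, it is integral, and some partial derivative $\partial F$ does not vanish on $X$. So $X\not\subset\Sing V$, and $X$ lifts to a prime Weil divisor $X'\cong X$ on the normalization $V'$ of $V$. Inequality (II) applies to $X_2$ and to the restriction of $F$.

For $1\le k\le n+1$, let $V_k\subset V'$ be the inverse image of a general linear section of $V$ of dimension $k$, these sections forming a flag. By Bertini's theorems $V_k$ is a normal variety, and the restriction $\sM_k$ of $\hol_{V'}(X')$ to $V_k$ is reflexive (see \cite[Corollary 1.1.14]{HL10}). Thus $\sM_k=\hol_{V_k}(X'\cap V_k)$, and for $k\ge2$ we have exact sequences
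\begin{equation}\label{restr}
0\to\sM_k(-1)\to\sM_k\to\sM_{k-1}\to0.
\end{equation}
We put
$$ \theta:=s\sqrt{sd},\qquad j_0:=\lceil d/s+\theta\rceil. $$

The following standard fact will be used again in Section 6.

\begin{lemma}\label{cone}
Let $S$ be the minimal resolution of a normal projective surface, and let $H$ be the pull back of an ample Cartier divisor. Then $K_S+3H$ is nef.
\end{lemma}

\begin{proof}
By the cone theorem, it suffices to test on irreducible curves $\Gamma$ with $-3\le K_S\Gamma<0$. Such a curve is not exceptional, because the resolution is minimal. Hence $H\Gamma\ge1$.
\end{proof}

\begin{lemma}\label{van}
We have $H^1(\sM_k(-j))=0$ for all $k\ge2$ and $j\ge j_0$.
\end{lemma}

\begin{proof}
Let $S\to V_2$ be the minimal resolution, so that $H^2=s$. The curve $X'\cap V_2$ and its strict transform $\tilde C\subset S$ are isomorphic to $C$. Let $C^*$ be the pull back of $X'\cap V_2$ in the sense of Mumford. It is the sum of $\tilde C$ and an effective exceptional $\mathbb Q$-divisor, and it is orthogonal to all exceptional curves.

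\smallskip
{\it Step I: the class $\alpha:=C^*-(d/s)H$ satisfies $-\alpha^2<sd$.}

Write $K_S=(s-4)H-\Delta$, with $\Delta$ supported over the singular locus of the surface $V\cap\PP^3$. The image of $\Delta$ on $V_2$ is the conductor divisor, and $-\Delta$ is nef over $V_2$. By the negativity lemma $\Delta$ is effective. It does not contain $\tilde C$, so
$$ (C^*)^2\ge\tilde C^2=2g-2-K_S\tilde C\ge\kappa-sd. $$
By (II), $-\alpha^2=d^2/s-(C^*)^2\le(s-1)^2d/s<sd$.

\smallskip
{\it Step II: if $\Gamma\subset S$ is an irreducible curve with $\delta:=H\Gamma>0$, then $\gamma:=\Gamma-(\delta/s)H$ satisfies $-\gamma^2\le s^2\delta^2$.}

Take the cone over the image of $\Gamma$ in $\PP^3$, with vertex outside $V$. It has degree at most $\delta$, and does not contain the image of $S$. So $\delta H-\Gamma$ is linearly equivalent to an effective divisor. By Lemma \ref{cone},
$$ (K_S+3H)\Gamma\le\delta\,(K_S+3H)H\le\delta s(s-1). $$
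Hence $-\Gamma^2\le2+K_S\Gamma\le\delta s(s-1)$, and $-\gamma^2=\delta^2/s-\Gamma^2\le s^2\delta^2$.

\smallskip
{\it Step III: the case $k=2$.}

Let $j\ge j_0$ and $D:=jH-C^*=(j-d/s)H-\alpha$. The classes $\alpha,\gamma$ are orthogonal to $H$. By the Hodge index theorem and the previous steps, $|\alpha\Gamma|=|\alpha\gamma|\le\theta\delta$, so $D\Gamma\ge0$. As $D$ has degree zero on the exceptional curves, it is nef. It is big, because $D^2>s\theta^2-sd\ge0$.

We now use the vanishing theorem for normal surfaces, as in \cite{Sa84}. Pull $C^*$ back to a further resolution on which its support has simple normal crossings. There the Kawamata--Viehweg theorem gives $H^1(\hol(\lfloor C^*\rfloor-jH))=0$. The direct image of this line bundle on $V_2$ is $\sM_2(-j)$. By the Leray spectral sequence, $H^1(\sM_2(-j))=0$.

\smallskip
{\it Step IV: the case $k\ge3$.}

By induction and \eqref{restr}, the map $H^1(\sM_k(-j-1))\to H^1(\sM_k(-j))$ is surjective for $j\ge j_0$. The sheaf $\sM_k$ has depth $\ge2$ at all closed points, so these groups vanish for $j\gg0$. Hence they vanish for all $j\ge j_0$.
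\end{proof}

\begin{lemma}\label{lift}
We have $H^0(V',\hol_{V'}(X'-iH))\ne0$ for every integer $i\le d/s-n\theta-(n+1)s$.
\end{lemma}

\begin{proof}
Put $\phi_k(u):=h^0(\sM_k(u-j_0))-h^1(\sM_k(u-j_0))$. For $k\ge2$, the cohomology sequence of \eqref{restr} gives
$$ \phi_k(u)\ge\phi_k(u-1)+\phi_{k-1}(u), $$
and $\phi_k(0)\ge0$ by Lemma \ref{van}. So $\phi_k(u)\ge\sum_{v=1}^u\phi_{k-1}(v)$ for $u\ge1$.

The curve $V_1$ is the normalization of a plane curve of degree $s$. By Riemann--Roch $\phi_1(u)=su-m$, where
$$ m=sj_0-d+g(V_1)-1<s(\theta+1)+\tfrac12s(s-3)\le s(\theta+s). $$
Summing $n$ times we get, for $u\ge1$,
\begin{align*}
\phi_{n+1}(u)&\ge s\binom{u+n}{n+1}-m\binom{u+n-1}{n}\\
&=\binom{u+n-1}{n}\Big(\frac{s(u+n)}{n+1}-m\Big).
\end{align*}
This is positive when $u\ge(n+1)(\theta+s)$, and by hypothesis this holds for $u=j_0-i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{special}]
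Lemma \ref{lift} applies to $i:=j+N$, and gives a nonzero rational section $\psi$ of $\hol_{V'}(-i)$ whose only possible pole is a simple one along $X'$. Since $i>0$, this pole does occur.

The partial derivatives of $F$ lie in the conductor of $V'\to V$. Hence multiplication by $\psi\,\partial F$ is a homomorphism
$$ \sI_{X/V}\to\hol_V(s-1-i)=\omega_V(-j). $$
Consider the exact sequence
$$ 0\to\omega_V\to\mathcal Hom(\sI_{X/V},\omega_V)\to\mathcal Ext^1_V(\hol_X,\omega_V)=\omega_X\to0. $$
As $\partial F$ does not vanish on $X$, the section $\psi\,\partial F$ still has a pole along $X$. So its image in $H^0(\omega_X(-j))$ is not zero.
\end{proof}

\section{Varieties with rational singularities}

In this section $X$ has rational singularities, and $f:Y\to X$ is a resolution. We prove the following criterion, from which Theorem \ref{main} will follow.

\begin{theorem}\label{big}
If $t\ge0$ is an integer and $n(n+2)(n+3+t)\,\kappa<2d^2$, then $K_Y-tH$ is big.
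\end{theorem}

Let $Z\subset\PP(\sF)$ be the zero scheme of the section $\Phi v$ of $\sG\otimes\sA^\vee$. Since $\operatorname{coker}\Phi^t=\omega_X(N+1)$, we have
$$ Z=\operatorname{Proj}\operatorname{Sym}\big(\omega_X(N+1)\big), $$
and $\sA^\vee|_Z$ is the tautological quotient. The map $Z\to X$ is an isomorphism over the smooth locus. Its fibre over any point $x$ is a projective space of dimension $\rho(x)-1$, where $\rho(x):=\dim\ker\Phi(x)$.

\begin{lemma}\label{irr}
The scheme $Z$ is integral of dimension $n$, and
$$ a^iH^{n-i}\cdot Z=c_{i+2}\qquad(0\le i\le n). $$
\end{lemma}

\begin{proof}
Let $x\in X$ be a point, not necessarily closed, of codimension $e\ge1$ in $X$. We claim that $\rho:=\rho(x)\le e$.

Let $\mathfrak n$ be the maximal ideal of the regular local ring $\hol_{\PP,x}$, of dimension $e+2$, and let $\mathfrak m$ be that of $\hol_{X,x}$. By the Hilbert--Burch theorem, $\sI_{X,x}$ is generated by the maximal minors of a $(\rho+1)\times\rho$ matrix with entries in $\mathfrak n$. So $\sI_{X,x}\subset\mathfrak n^\rho$.

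General elements $y_1,\dots,y_e\in\mathfrak n$ are part of a regular system of parameters, and their images generate a reduction $\mathfrak q$ of $\mathfrak m$. The Brian\c con--Skoda theorem of Lipman and Teissier \cite[Theorem 2.1]{LT81} says that in a rational singularity of dimension $e$ every ideal contains the integral closure of its $e$-th power. Hence $\mathfrak m^e\subset\mathfrak q$. In the two-dimensional regular local ring $R:=\hol_{\PP,x}/(y_1,\dots,y_e)$ we thus have
$$ \mathfrak n^eR\subset\sI_{X,x}R\subset\mathfrak n^\rho R, $$
which proves the claim.

It follows that the inverse image of $\Sing X$ in $Z$ has dimension $<n$. On the other hand, $Z$ is defined locally by $r+1$ equations in a smooth variety of dimension $n+r+1$, so all its components have dimension $\ge n$. Hence $Z$ is irreducible of dimension $n$. It is a generically reduced local complete intersection, so it is integral, and its class is $c_{r+1}(\sG\otimes\sA^\vee)$. We conclude by \eqref{push}.
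\end{proof}

\begin{lemma}\label{ratio}
The class $a$ is nef on $Z$, the numbers $c_2,\dots,c_N$ are positive, and
$$ \frac{c_N}{c_{N-1}}\ge\frac{2d^2}{N\kappa}. $$
\end{lemma}

\begin{proof}
By the Grauert--Riemenschneider and Kawamata--Viehweg theorems,
$$ H^j(X,\omega_X(u))=H^j(Y,\omega_Y(uH))=0\qquad(j,u>0). $$
Thus $\omega_X$ is $(n+1)$-regular, and $\omega_X(n+1)$ is globally generated. So $a-2H$ is nef on $Z$. The first two assertions now follow from Lemma \ref{irr}.

By \eqref{adj}, the same vanishing holds on every $X_i$. Hence the numbers $h_i$ of Proposition \ref{newton} are nonnegative. The series $e^H-1$ has nonnegative coefficients, so the $q_j$ are nonnegative too. Keeping only the term $j=2$ in \eqref{rec}, we obtain
$$ N\,c_N\ge2d\,c_{N-2}. $$

By the Khovanskii--Teissier inequalities for the nef classes $a,H$ on the variety $Z$ (\cite[Example 1.6.4]{La04}), the sequence $c_2,\dots,c_N$ is log-concave. Hence $c_{N-1}/c_{N-2}\le c_3/c_2=\kappa/d$. The two inequalities together give the result.
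\end{proof}

\begin{proof}[Proof of Theorem \ref{big}]
Siu's criterion says that, if $D,E$ are nef divisors on a projective variety of dimension $n$ and $D^n>nD^{n-1}E$, then $D-E$ is big (\cite[Theorem 2.2.15]{La04}). By Lemma \ref{ratio} and our hypothesis, $c_N>n(N+1+t)\,c_{N-1}$. So $a-(N+1+t)H$ is big on $Z$.

The assertion does not depend on the resolution, so we may assume that $f$ factors through $Z$. The natural map $f^*\omega_X=f^*f_*\omega_Y\to\omega_Y$ is nonzero. It factors through the quotient of $f^*\omega_X$ by its torsion, which is the pull back of $\sA^\vee(-N-1)$. Hence $K_Y-a+(N+1)H$ is effective, and $K_Y-tH$ is big.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\tau:=n(n+2)(n+3+t)$, so that $\sqrt d\ge(n+1)\tau^{5/2}$. If $\tau\kappa<2d^2$, we apply Theorem \ref{big}.

Otherwise, by Proposition \ref{halphen}, the least degree $s$ of a hypersurface containing $X$ is less than $\tau$. Then
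$$ \frac ds-n\,s\sqrt{sd}\ \ge\ \sqrt d\,\Big(\frac{\sqrt d}\tau-n\tau^{3/2}\Big)\ \ge\ \tau^{3/2}\sqrt d\ \ge\ \tau^4, $$
while $(n+2)(s+1)+t+1\le(n+3)\tau\le\tau^4$. Theorem \ref{special} gives a nonzero section of $\omega_X(-t-1)$. As $f_*\omega_Y=\omega_X$, the divisor $K_Y-(t+1)H$ is effective. Since $H$ is big, so is $K_Y-tH$.
\end{proof}

Corollary \ref{bounded} is the case $t=0$, since $n(n+3)<(n+2)^2$, and since subvarieties of given dimension and degree are parametrized by a Chow variety.

\begin{example}
Let $X\subset\PP^{n+2}$ be the degeneracy locus of a general $(n+2)\times(n+1)$ matrix of linear forms. It has rational singularities and degree $\binom{n+2}2$, and it is singular for $n\ge4$. Here $Z\subset\PP^{n+2}\times\PP^n$ is the intersection of $n+2$ general divisors of bidegree $(1,1)$, and it projects birationally onto $\PP^n$. So $X$ is rational, and the optimal bound in Corollary \ref{bounded} is at least quadratic in $n$.
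\end{example}

\begin{problem}
Is the optimal bound in Corollary \ref{bounded} of order $n^2$?
\end{problem}

\section{Surfaces with singular points of bounded genus}

We return to an arbitrary normal surface $X\subset\PP^4$. Both parts of Theorem \ref{surfaces} are consequences of the following statement.

\begin{prop}\label{beta}
If $\beta\ge1$ is an integer and $1+h^0(\omega_X)\le\beta\kappa$, then $d<25\,(42\beta)^5$.
\end{prop}

\begin{proof}
We have $\chi(\hol_X)\le1+h^0(\omega_X)\le\beta\kappa$. By (I) of Theorem \ref{ineq},
$$ d^2\le7d+18(g-1)+12\beta\kappa\le(9+12\beta)\kappa\le21\beta\kappa. $$
Put $\tau:=42\beta$, and suppose that $d\ge25\tau^5$. By Proposition \ref{halphen}, a hypersurface $V\supset X$ of least degree has degree $s<\tau$. Since
$$ \frac ds-2s\sqrt{sd}-4(s+1)\ \ge\ \frac d\tau-\frac{2d}{5\tau}-4\tau\ \ge\ \frac d{2\tau}, $$
Theorem \ref{special} gives a nonzero section of $\omega_X(-j)$ for $j:=\lfloor d/(2\tau)\rfloor$.

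As $sj<d$, a form of degree $j$ which vanishes on $X$ vanishes on $V$. Hence
$$ h^0(\omega_X)\ge h^0(\hol_X(j))\ge h^0(\hol_V(j))\ge\binom{j+3}3>\frac{d^3}{48\tau^3}. $$
On the other hand $2g-2\le d(d-3)$, so $\kappa\le2d^2$ and $h^0(\omega_X)\le\tau d^2/21$. We conclude that $d<3\tau^4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surfaces}]
Observe that $1+g\le\kappa$.

(1) If $H^0(\omega_X(-t))=0$, then \eqref{adj} gives
$$ h^0(\omega_X)\le\sum_{i=1}^t h^0(\omega_C(-i))\le tg. $$
So Proposition \ref{beta} applies with $\beta=t$, and contradicts the hypothesis on $d$.

(2) Let $S\to X$ be the minimal resolution. Since $S$ is not of general type, $|K_S-H|$ is empty. Hence $p_g(S)\le h^0(\omega_C(-1))\le g$. By Lemma \ref{cone} we have $(K_S+3H)^2\ge0$, that is,
$$ -K_S^2\le12(g-1)+3d. $$

Let $k$ be the number of singular points of $X$. The exceptional curves are numerically independent, so by Noether's formula
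$$ k\le h^{1,1}(S)=10+10p_g(S)-8q(S)-K_S^2\le22g-2+3d\le11\kappa. $$
The Leray spectral sequence now gives
$$ h^0(\omega_X)=h^2(\hol_X)\le p_g(S)+\sum_{x}p_g(X,x)\le g+11p\kappa. $$
So Proposition \ref{beta} applies with $\beta=11p+1$.
\end{proof}

\begin{remark}
Neither hypothesis on the singularities in Theorem \ref{surfaces} (2) can be dropped.

(a) For $m\ge2$, a general projection to $\PP^4$ of the $m$-th Veronese surface is rational of degree $m^2$, and its normalization is smooth. So normality is needed.

(b) The cone over a smooth complete intersection $C\subset\PP^3$ of type $(m,m)$, $m\ge2$, is a normal ruled surface of degree $d=m^2$. Its vertex has geometric genus $\sum_{j\ge0}h^1(\hol_C(j))\le(2m-3)g\le2d^2$. So the bound must grow at least like $\sqrt p$.
\end{remark}

In (b) the multiplicity of the vertex is unbounded as well. This suggests a question which our argument does not decide.

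\begin{problem}
Do normal surfaces in $\PP^4$ which are not of general type, and whose points have multiplicity at most a given integer, have bounded degree?
\end{problem}

\end{document}
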